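\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Imm}{\operatorname{Im}}
\newcommand{\oi}{o_\infty}

\title{Gradient structure and global pattern selection near a Turing bifurcation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
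We show that a reaction diffusion system in one space dimension, near a nondegenerate Turing
bifurcation, has a Lyapunov functional up to an error smaller than every power of the amplitude.
No variational structure is assumed. It follows that all small solutions on the line are, on time
average, stationary to all orders. In the supercritical case we obtain a global form of the Eckhaus
criterion. At distance $\eps^2$ from threshold, and for all ring lengths between $4/\eps$ and
$\eps^{-N}$ outside a set of measure $\eps^N$, almost every small solution converges to a stable
periodic pattern in the Eckhaus band. Here $N$ is arbitrary.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Turing \cite{T} predicted that a ring of reacting and diffusing chemicals, slightly past the
threshold of instability and disturbed at random, develops a stationary wave. Eckhaus \cite{E}
identified the wave numbers at which such a wave can persist. The rigorous theory of these
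predictions has two parts.

The first concerns perturbations of a given pattern. The Eckhaus criterion was proved for the
Swift--Hohenberg equation in \cite{M,S1}, for the Brusselator by Sukhtayev, Zumbrun, Jung and
Venkatraman \cite{SZJV}, and for general systems by Wheeler and Zumbrun \cite{WZ1,WZ2}. Diffusive
spectral stability is known to imply nonlinear stability, even for nonlocalized perturbations
\cite{S1,SSSU,dR}.

The second concerns arbitrary small solutions. At distance $\eps^2$ from threshold, these are
described for times of order $\eps^{-2}$ by the Ginzburg Landau equation; see \cite{CE,S2}, and
\cite{BS} for a recent approximation theorem. The attractors of the two equations can be compared
\cite{MS}. On a ring of length $L$ with $\eps L$ fixed, so can their inertial manifolds \cite{MSZ}.

Neither part determines the fate of a typical solution when $\eps L$ is large. The Ginzburg Landau
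equation is a gradient flow, but a reaction diffusion system in general is not. The discrepancy has
relative size $\eps$ and acts everywhere and for all time. In the same units, the slowest relaxation
rate of a pattern is of order $(\eps L)^{-2}$, and forces between distant defects are exponentially
small. Approximation theorems therefore do not exclude sustained oscillation or endless creation and
destruction of stripes.

In this paper we show that the failure of gradient structure can be removed to all orders. We then
use this fact to prove Turing's prediction, with the Eckhaus restriction on the final wave number, on
rings as long as any power of $1/\eps$.

\subsection{Turing instability and the amplitude equation}
Consider
\begin{equation}\label{rd}
u_t=F(u):=Du_{xx}+f(u,\mu),\qquad u\in\R^n,
\end{equation}
where $D$ is positive and diagonal, $f$ is $C^\infty$, and $f(0,\mu)=0$. Put
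$S(k,\mu)=-k^2D+f_u(0,\mu)$. We assume:

\smallskip\noindent
(H1) For real $k$, all eigenvalues of $S(k,0)$ have negative real part, except for a simple
eigenvalue $0$ at $k=\pm k_0\ne0$. Its continuation $\lambda(k,\mu)$ satisfies $\lambda_k=0$,
$d:=-\frac12\lambda_{kk}>0$ and $e:=\lambda_\mu>0$ at $(k_0,0)$.
\smallskip

Let $r\in\R^n$ span the kernel of $S(k_0,0)$. For $\mu=\eps^2$, the ansatz
$u=\eps A(\eps x,\eps^2t)e^{ik_0x}r+c.c.+O(\eps^2)$ leads to
\begin{equation}\label{GL}
A_{\hat t}=dA_{\hat x\hat x}+eA-\gamma|A|^2A .
\end{equation}

\noindent (H2) The real coefficient $\gamma$ is nonzero.
\smallskip

Rescaling $t$, $\mu$ and $r$, we take $d=e=1$ and $\gamma=\pm1$. The case $\gamma=1$ is
\emph{supercritical}. In that case, for $|\kappa|\le0.9$ and small $\eps$, Lyapunov--Schmidt reduction
\cite{SZJV,WZ1} gives a steady periodic solution of wave number $k_0+\eps\kappa$,
\[
\bar u_\kappa(x)=2\eps\sqrt{1-\kappa^2}\,\cos((k_0+\eps\kappa)x)\,r+O(\eps^2).
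\]
The Eckhaus band is $3\kappa^2<1$. On the ring $\R/L\Z$ we call $\kappa$ \emph{admissible} if
$(k_0+\eps\kappa)L\in2\pi\Z$. There the band predicted by \eqref{GL} widens to
$3\kappa^2<1+2\pi^2/(\eps L)^2$; see \cite{TB}.

\subsection{The Brusselator model}
The system studied in \cite{SZJV} is
\[
\partial_tu_1=4\partial_x^2u_1+2-(\beta+1)u_1+u_1^2u_2,\qquad
\partial_tu_2=16\partial_x^2u_2+\beta u_1-u_1^2u_2 .
\]
Its equilibrium $(2,\beta/2)$ has a supercritical Turing bifurcation at $\beta=4$, with $k_0=1/2$.
In our normalization $\eps^2=(\beta-4)/16$. The linearized kinetics have eigenvalues
$(-1\pm i\sqrt{15})/2$, so the system is not a gradient flow. All the results below apply to it.

\subsection{Thin sets}
Unstable steady states exist, so some initial data must be excluded from any selection theorem. We
call a subset of a separable Banach space \emph{thin} if it is covered by countably many graphs of
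Lipschitz functions over closed hyperplanes. A thin set is meagre. It is also null for every
nondegenerate Gaussian measure, because each graph is met only once by the lines in some
Cameron--Martin direction.

\subsection{Main results}
With $U=(u,u_x)$, the definition of $F$ reads
\begin{equation}\label{spatial}
U_x=\cF(U,\mu)+(0,D^{-1}F(u)),\qquad \cF(U,\mu)=(U_2,-D^{-1}f(U_1,\mu)).
\end{equation}
For $z=(A,B)\in\C^2$, write $\langle A,B\rangle=\operatorname{Re}(\bar AB)$ and
\[
\rho=|A|^2,\qquad\chi=\langle A,B\rangle,\qquad w=|B|^2,\qquad K=\Imm(\bar AB).
\]
Give $A,B,\mu$ the \emph{weights} $1,2,2$. A smooth function is \emph{flat} if its Taylor series at
$(U,\mu)=0$ vanishes.

Our first result says that the steady problem is Hamiltonian to all orders.

\begin{theorem}[Hamiltonian structure]\label{t:ham}
Assume (H1)--(H2). There are smooth local coordinates $(z,y)=\Psi(U,\mu)\in\C^2\times\R^{2n-4}$, with
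$\Psi(0,\mu)=0$, in which $U'=\cF(U,\mu)$ becomes
\begin{equation}\label{nf}
z'=X(z,\mu)+O((|U|+|\mu|)|y|)+\text{flat},\qquad y'=\Lambda y+O((|U|+|\mu|)|y|)+\text{flat}.
\end{equation}
Here $\Lambda$ has no imaginary eigenvalue, and $X=(\nabla_BH,-\nabla_AH)$ with
\[
H=k_0K+\tfrac12w+G(\rho,K,\mu).
\]
The function $G$ is smooth, $G(0,0,\mu)=0$, and the Taylor series of $G$ is
$\frac12\mu\rho-\frac14\gamma\rho^2$ plus terms of weight at least $5$.
\end{theorem}
\begin{proof} See Section \ref{s:ham}. \end{proof}

The second result transfers this structure to the time-dependent problem. Throughout, $\|\cdot\|$ is
the $L^2$ norm.

\begin{theorem}[Lyapunov functional]\label{t:lyap}
Assume (H1)--(H2). There are positive constants $\delta,c,C,C_N$, independent of $L\ge1$ and
$|\mu|<\delta$, and smooth translation invariant functionals $\cE$ on
$\{u\in H^2(\R/L\Z):\|u\|_{C^1}<\delta\}$, such that $|\cE(u)|\le C\|u\|_{H^2}^2$ and
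\begin{equation}\label{lyap}
\cE'(u)F(u)\le-c\|F(u)\|_{H^1}^2+C_NLs^N
\end{equation}
for every $N$ and every smooth $u$ with $\|u\|_{C^1}+|\mu|\le s<\delta$.
\end{theorem}
\begin{proof} See Section \ref{s:lyap}. \end{proof}

The third result holds on the whole line, and hence on rings of every length.

\begin{theorem}[Stationarity]\label{t:stat}
Assume (H1)--(H2). There is $\delta>0$ such that any solution on $\R$ with
$\sup_{t\ge0}\|u(t)\|_{C^2}+|\mu|\le s<\delta$ satisfies, for all $N\ge1$ and $x_0\in\R$,
\begin{equation}\label{stat}
\limsup_{t_1\to\infty}\frac1{t_1}\int_0^{t_1}\sup_{|x-x_0|\le s^{-N}}|u_t(x,t)|^2\,dt\le C_Ns^N .
\end{equation}
If $\gamma=1$ and $\mu=\eps^2$ is small, then after a shift of time this applies, with $s=C\eps$, to
every solution with $\|u(0)\|_{L^\infty}<\delta$.
\end{theorem}
\begin{proof} See Section \ref{s:lyap}. \end{proof}

Our principal result is the following.

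\begin{theorem}[Selection]\label{t:sel}
Assume (H1) and $\gamma=1$. There are $\delta,C>0$ such that the following holds for each $N\ge2$,
for $\mu=\eps^2$ with $0<\eps<\eps_0(N)$, and for $4/\eps\le L\le\eps^{-N}$.

\emph{(a)} For all $u(0)\in C(\R/L\Z)$ with $\|u(0)\|_{L^\infty}<\delta$, outside a thin set, there is
an admissible $\kappa$ such that
\begin{equation}\label{band}
3\kappa^2\le1+\frac{2\pi^2}{(\eps L)^2}+C\eps
\end{equation}
and $\limsup_{t\to\infty}\inf_\theta\|u(t)-\bar u_\kappa(\cdot+\theta)\|_{L^\infty}\le\eps^N$.

\emph{(b)} Suppose also that $L$ lies outside an exceptional set of Lebesgue measure at most $\eps^N$.
Then, outside a thin set of such data, $u(t)$ converges exponentially to a translate of a linearly
stable pattern $\bar u_\kappa$ satisfying \eqref{band}. The data with this property form an open dense
subset of the ball.
\end{theorem}
\begin{proof} See Section \ref{s:sel}. \end{proof}

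Linear stability is meant modulo translation. The radius $\delta$ is independent of $\eps$ and $L$,
and the data need not resemble any pattern. The exceptional lengths are those at which some admissible
pattern is extremely close to a sideband bifurcation.

\subsection{Discussion and open problems}
The steady equations have a reversible $1{:}1$ resonance, whose normal form is integrable
\cite{IP,HI}. Van der Meer, Sanders and Vanderbauwhede \cite{MSV} split this normal form into a
Hamiltonian part and a part that disappears in the quotient by rotations; see also \cite{Ma}. For the
parabolic problem we cannot pass to the quotient, since the angle is the phase of the pattern. The
point of Theorem \ref{t:ham} is that the cubic term allows the second part to be removed in the full
space.

Building a Lyapunov functional from a variational principle for the steady equation goes back to
Zelenyak's work on scalar equations \cite{Z}. The treatment of the energy flux in Theorem
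\ref{t:stat} follows an idea of Gallay and Slijep\v cevi\'c \cite{GS}. For \eqref{GL} itself,
instability of defects and of modulated steady states is classical \cite{LA,BR,DGJ}, and nondegeneracy
of the period map was proved in \cite{GH}. We need versions that survive an $O(\eps)$ change of the
Hamiltonian even when the growth rate is much smaller than $\eps$. These are proved in Section
\ref{s:steady}.

We do not claim that an exact Lyapunov functional exists, and Theorem \ref{t:sel} does not cover all
$L$ at fixed $\eps$. Whether effects beyond all orders create other attractors on still longer rings
remains open. It would also be interesting to obtain exponentially small errors for analytic $f$, and
to find the distribution of the final wave number for random data.

\section{Hamiltonian structure of the steady equations}\label{s:ham}

\subsection{The reversible normal form}
The equation $U'=\cF$ is reversible. By (H1), the only imaginary eigenvalues of $\cF_U(0,0)$ are
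$\pm ik_0$, each with one Jordan block of size two. Introduce the vector fields
\[
R=(iA,iB),\qquad \mathsf N=(B,0),\qquad X_0=(B,(\gamma\rho-\mu)A).
\]
We use center manifold reduction and the normal form theorem of \cite{IP}, \cite[\S4.3.3]{HI}. At the
level of Taylor series, they give \eqref{nf} with $X$ replaced by
\begin{equation}\label{IP}
k_0R+\mathsf N+\mathsf P R+\mathsf Q\,(0,A).
\end{equation}
Here $\mathsf P,\mathsf Q$ are real series in $(\rho,K,\mu)$ without constant term, and the reversor
is $(A,B)\mapsto(\bar A,-\bar B)$. We normalize so that, at linear order, $(A,0)$ corresponds to
$U=A(r,ik_0r)+c.c.$ Comparing the linear spectrum and the branch of wave number $k_0$ with those of
\eqref{GL} gives $\mathsf Q_\mu(0)=-1$ and $\mathsf Q_\rho(0)=\gamma$.

A vector field has weight $m$ if it raises the weight of functions by $m$. Thus \eqref{IP} is
$k_0R+X_0$ plus terms of weight at least $2$, while $X_0$ has weight $1$.

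Let $\Omega((a,b),(a',b'))=\langle a,b'\rangle-\langle b,a'\rangle$. Then $\iota_X\Omega=dH$ and
$\iota_R\Omega=dK$. In this section all functions, fields and forms are polynomial and invariant under
the rotations generated by $R$, and $\mu$ is a parameter. \emph{Even} and \emph{odd} refer to the
reversor. Under $Y\mapsto\iota_Y\Omega$, reversible fields correspond to even $1$-forms, and fields
commuting with the reversor correspond to odd ones. Moreover
$\iota_{[X_0,Z]}\Omega=\Lie_{X_0}\iota_Z\Omega$.

In this language, the algebraic content of the normal form theorem is that every even $1$-form can be
written as
\begin{equation}\label{alg}
\mathsf P(\rho,K)\,dK-\tfrac12\mathsf Q(\rho,K)\,d\rho+\Lie_{\mathsf N}\alpha,\qquad\alpha\text{ odd}.
\end{equation}
This decomposition respects both degree and weight.

\subsection{Removal of the non-Hamiltonian terms}

\begin{lemma}\label{l:hom}
If $\gamma\ne0$, every even $1$-form equals $dg+\Lie_{X_0}\alpha$, where $\alpha$ is odd and $g$ is a
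polynomial in $(\rho,K,\mu)$.
\end{lemma}

\begin{proof}
Since $\chi^2=\rho w-K^2$, even functions are polynomials in $\rho,w,K,\mu$. The function
$X_0(\chi\rho^jw^l)$ is $(2j+1)\rho^jw^{l+1}$ plus terms of lower degree in $w$. Adding exact forms to
$\alpha$ therefore removes any dependence of $g$ on $w$, and we may allow all even $g$. It is also
enough to treat $\mu=0$. Indeed, the error is then $\mu$ times a form of lower weight, and we can use
induction on the weight.

Let $\mu=0$, and write $\equiv$ for equality modulo forms $dg+\Lie_{X_0}\alpha$. In \eqref{alg} we have
$\Lie_{\mathsf N}\alpha\equiv-\Lie_{X_0-\mathsf N}\alpha$, a form of the same weight and higher degree.
The degree is bounded by the weight, so after finitely many steps only the first two terms of
\eqref{alg} remain. Modulo an exact form, they are a polynomial in $(\rho,K)$ times $dK$.

The field $X_0$ has first integrals $K$ and $J=w-\frac12\gamma\rho^2$, and
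\[
X_0\rho=2\chi,\qquad X_0\chi=J+\tfrac32\gamma\rho^2,\qquad\chi^2=J\rho+\tfrac12\gamma\rho^3-K^2 .
\]
Let $\phi$ denote any polynomial in $(J,K)$, and $\eta$ any polynomial $1$-form in these two
variables. For odd $g$ we have $(X_0g)\eta=\Lie_{X_0}(g\eta)\equiv0$. Now
\[
X_0(\chi\rho^j)=(j+\tfrac32)\gamma\rho^{j+2}+(2j+1)J\rho^j-2jK^2\rho^{j-1}.
\]
It therefore suffices to prove $\eta\equiv0$ and $\rho\phi\,dK\equiv0$. The cases $j=0,1$ give
\begin{equation}\label{red}
\gamma\rho^2\eta\equiv-\tfrac23J\eta,\qquad\chi^2\eta\equiv\tfrac15(2J\rho-3K^2)\eta .
\end{equation}
We use three identities:
\begin{align}
\Lie_{X_0}\langle B,dA\rangle&=\tfrac12d(J+\gamma\rho^2),\label{i1}\\
\Lie_{X_0}(\chi\,d\rho)&=2d(\chi^2)-\rho\,dJ+2K\,dK,\label{i2}\\
\Lie_{X_0}\Imm\big(\bar B\,dB-\tfrac12\gamma\rho\bar A\,dA\big)
&=\tfrac12\gamma(\rho\,dK-3K\,d\rho).\label{i3}
\end{align}
They follow by direct differentiation. For the third, one uses
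\[
\rho\Imm(\bar A\,dB+\bar B\,dA)=\rho\,dK+2\chi\Imm(\bar A\,dA)-K\,d\rho .
\]

Multiply \eqref{i1} by $\phi$ and integrate by parts. By \eqref{red},
$0\equiv-(J+\gamma\rho^2)d\phi\equiv-\frac13J\,d\phi\equiv\frac13\phi\,dJ$. Every $\eta$ is of the form
$\phi\,dJ$ modulo an exact form, so $\eta\equiv0$. In the same way, \eqref{i2} and \eqref{i3} give
\[
\rho(4J\,d\phi+5\phi\,dJ)\equiv0,\qquad\rho(3K\,d\phi+4\phi\,dK)\equiv0 .
\]
The second relation with $\phi=K^{b-1}$ gives $\rho K^{b-1}dK\equiv0$. For $a,b\ge1$, take
$\phi=J^{a-1}K^b$ in the first relation and $\phi=J^aK^{b-1}$ in the second. We obtain two linear
relations between $\rho J^{a-1}K^bdJ$ and $\rho J^aK^{b-1}dK$, with determinant
\[
\det\begin{pmatrix}4a+1&4b\\3a&3b+1\end{pmatrix}=4a+3b+1\ne0 .
\]
Hence both forms are $\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:ham}]
Suppose the terms of weight less than $m$ have the required form, where $m\ge2$, and let $Y$ be the
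term of weight $m$. Lemma \ref{l:hom} gives a field $Z$ of weight $m-1$, commuting with $R$ and the
reversor, such that $Y-[X_0,Z]$ has a Hamiltonian $g(\rho,K,\mu)$ of weight $m+3$. Conjugation by the
formal time-one flow of $Z$ makes this replacement. It preserves the symmetries and the terms of lower
weight. Since the weights increase, the successive conjugations converge as formal series. At $\mu=0$
their linear parts are of the form $(A,B)\mapsto(A+icB,B)$, so the normalization of $A$ is unchanged.
Borel's lemma provides smooth $\Psi$ and $G$ with the resulting Taylor series.
\end{proof}

\section{Construction of the Lyapunov functional}\label{s:lyap}

\subsection{The energy inequality}
Let $\|u\|_{C^1}+|\mu|\le s$, $F=F(u)$ and $(z,y)=\Psi(U,\mu)$. By \eqref{spatial} and \eqref{nf},
\begin{equation}\label{forced}
z_x-X(z)=\mathsf bF+O(s|F|+s|y|+s^N),\qquad y_x-\Lambda y=O(|F|+s|y|+s^N),
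\end{equation}
where $\mathsf b=(\mathsf b_A,\mathsf b_B):\R^n\to\C^2$ is a constant linear map. Since $\Lambda$ is
hyperbolic, Fourier series give
\begin{equation}\label{ybound}
\|y\|_{H^1}\le C\|F\|+C_NL^{1/2}s^N .
\end{equation}
The action and its first variation are
\[
I(z)=\int\big(\langle B,A_x\rangle-H\big)dx,\qquad I'(z)\xi=-\int\Omega(\xi,z_x-X(z))\,dx .
\]
Let $\xi^0(v)$ be the $z$-component of $\Psi_U(0,0)(v,v_x)$. The quadratic form
$\int\Omega(\xi^0(v),\mathsf bv)\,dx$ has a Hermitian symbol $\Xi(k)$, which is affine in $k$.

\begin{lemma}\label{l:symbol}
There is a smooth even family of real symmetric matrices $\Pi(k)\ge0$, equal to the identity for large
$|k|$, such that $\Xi-\Pi S-S^\top\Pi\ge c(1+k^2)$, where $S=S(k,0)$.
\end{lemma}

\begin{proof}
Let $r(k)$ be the critical eigenvector, with $r(k_0)=r$. Extend the two components of $\xi^0$ and
$\mathsf b$ complex linearly, and write $\xi^0(e^{ikx}r(k))=(a(k),b(k))e^{ikx}$. Then $a(k_0)=1$. The
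linear part of \eqref{forced} gives
\[
i(k-k_0)a=b+\lambda(k,0)\mathsf b_Ar(k),\qquad i(k-k_0)b=\lambda(k,0)\mathsf b_Br(k).
\]
Since $\lambda(k,0)\sim-(k-k_0)^2$, we find $b(k_0)=0$ and $\mathsf b_Br=1$. For $v=2r\cos k_0x$ we have
$\xi^0(v)=(e^{ik_0x},0)$, so $\Omega(\xi^0(v),\mathsf bv)$ has mean $1$. Thus $r^\top\Xi(k_0)r>0$.

The conditions on $\Pi$ are convex, and a strict inequality at one $k$ persists nearby. By a partition
of unity it suffices to treat each $k$ separately. For large $|k|$ take the identity. For other $k$,
let $P$ be the stable spectral projection of $S$, and take a large multiple of
$\Pi_0=\int_0^\infty(e^{tS}P)^\top e^{tS}P\,dt$. Here $-\Pi_0S-S^\top\Pi_0=P^\top P$. This is positive
definite unless $k=\pm k_0$. In that case its kernel is spanned by $r$, on which $\Xi$ is positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:lyap}]
Regard $\Pi$ as a Fourier multiplier and set
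\begin{equation}\label{E}
\cE(u)=I(z)+(F(u),\Pi F(u))_{L^2}.
\end{equation}
The bound on $|\cE|$ is clear. The variation of $z$ in the direction $F$ is
$\xi^0(F)+O(s|F|+s|F_x|)$. That of $F$ is $S(-i\partial_x,0)F+O(s|F|)$. By \eqref{forced} and
\eqref{ybound},
\[
\cE'(u)F=-\big(F,(\Xi-\Pi S-S^\top\Pi)F\big)_{L^2}
+O\big(s\|F\|_{H^1}^2+L^{1/2}s^N\|F\|_{H^1}\big).
\]
Lemma \ref{l:symbol} and Young's inequality give \eqref{lyap}.
\end{proof}

\subsection{Solutions on the line}
The next bound is of a well known kind \cite{S2,MS}. We include a proof in our setting.

\begin{lemma}\label{l:abs}
Let $\gamma=1$ and $\mu=\eps^2$. There are $\delta$ and $C_m$ such that, for small $\eps$, every
solution on $\R$ with $\|u(0)\|_{L^\infty}<\delta$ is global and eventually remains in
\[
\cA=\{u:\|u\|_{C^m}\le C_m\eps\text{ for all }m\}.
\]
\end{lemma}

\begin{proof}
We claim that there are $M$ and $\hat t_0$ with the following property. If $a$ and $\eps/a$ are small
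enough and $\|u(0)\|_{L^\infty}\le a$, then $\|u(t)\|_{L^\infty}<Ma$ for $t\le\hat t_0/a^2$, and
$\|u(\hat t_0/a^2)\|_{L^\infty}\le a/2$. Iteration and parabolic smoothing then prove the lemma.

Take sequences with $a\to0$ and $\eps/a\to0$, and work on the part of $[0,\hat t_0/a^2]$ before
$\|u\|_{L^\infty}$ reaches $Ma$. Split $u=u^c+u^s$ using the critical eigenprojection, cut off smoothly
near $\pm k_0$. Let $ae^{ik_0x}A_a(ax,a^2t)$ be the scalar coefficient of the part of $u^c$ near $k_0$.
The stable semigroup decays exponentially in $L^\infty$, so $u^s=O(ae^{-ct}+a^2)$. The cutoff
annihilates quadratic expressions in $u^c$. Hence the forcing in the equation for $u^c$ is
$O(a^2e^{-ct}+a^3)$.

In the variables $(\hat x,\hat t)=(ax,a^2t)$, the critical semigroup has a kernel that is bounded in
$L^1$ and converges in $L^1$ to the heat kernel. Duhamel's formula gives
$|A_a|\le C_0+C(M)(a+\hat t)$, with $C_0$ independent of $M$, and equicontinuity for $\hat t>0$. After
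arbitrary translations by multiples of $2\pi/k_0$, a subsequence converges locally uniformly to some
$A$. Duhamel's formula for $u^s$ shows that $u^s/a^2$ is asymptotic to the usual quadratic corrector
built from $A$. By the definition of $\gamma$, therefore,
$A_{\hat t}=A_{\hat x\hat x}-|A|^2A$. The maximum principle gives
$|A|\le\min(C_0,(2\hat t)^{-1/2})$. Consequently $\|u\|_{L^\infty}\le(C_1+o(1))a$, with $C_1$
independent of $M$. The claim follows on choosing $M>C_1$ and $\hat t_0$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:stat}]
Let $\eta=s^N$ and $\psi=(1+\eta^2(x-x_0)^2)^{-1/2}$. Then $|\psi'|+|\psi''|\le C\eta\psi$ and
$\|\psi\|^2=\pi/\eta$. The quantity
\[
\cE_\psi=\int\psi^2\big(\langle B,A_x\rangle-H\big)dx+(\psi F,\Pi\psi F)_{L^2}
\]
is bounded in time. Repeat the proof of \eqref{lyap} with $\psi F$ and $\psi y$. Commuting $\psi$ with
derivatives costs $C\eta\|\psi F\|_{H^1}^2$. The only other new term is the flux
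$-\int(\psi^2)'\langle B,A_t\rangle$, which is at most $C\eta^{1/2}\|\psi F\|_{H^1}$. Hence
\[
\tfrac d{dt}\cE_\psi\le-c\|\psi u_t\|_{H^1}^2+C\eta+C_Ns^{2N}/\eta .
\]
Averaging in time and using Sobolev's inequality gives \eqref{stat}. The last assertion follows from
Lemma \ref{l:abs}.
\end{proof}

\section{Instability of nonperiodic almost steady states}\label{s:steady}

From now on $\gamma=1$, $\mu=\eps^2$, and $\ell=\eps L\in[4,\eps^{1-N}]$. It suffices to prove Theorem
\ref{t:sel} along an arbitrary sequence of pairs $(\eps,L)$ with $\eps\to0$. All objects below depend on
the index of this sequence, which we suppress.

A quantity is \emph{negligible}, written $\oi$, if it is $O(\eps^m)$ for every $m$. It is
\emph{moderate} if it is $O(\eps^{-m})$ for some $m$, and \emph{appreciable} if its reciprocal is
moderate. We write $a\approx b$ if $a-b$ is negligible, and $a\lesssim b$ if $a$ is at most a moderate
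multiple of $b$. Along a subsequence, any quantity is either negligible or appreciable. If a quantity is
negligible for every choice of points from given sets, it is uniformly negligible on them, as one sees by
making a nearly worst choice. Note that $L$ is moderate.

An \emph{almost steady state} is a $u\in\cA$ on the ring with $\|F(u)\|\approx0$. By \eqref{forced},
\eqref{ybound} and interpolation, $F(u)$, $y$ and $z_x-X(z)$ are then negligible in every $C^m$.

\subsection{Classification}
For an almost steady state, remove the factor $e^{ik_0x}$ from $z$. Then $A=O(\eps)$,
$A'=B+O(\eps^3)$ and $B'=O(\eps^3)$. Integration over an interval of length $1/\eps$ gives
$B=O(\eps^2)$. In this section we measure $A,B,x$ in units $\eps,\eps^2,1/\eps$ and keep the same
letters. Thus $z$ is bounded and
\begin{equation}\label{scaled}
z'\approx X(z),\qquad z(x+\ell)=e^{-ik_0L}z(x),\qquad H=\tfrac12w+G(\rho,K),
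\end{equation}
where $G=\frac12\rho-\frac14\rho^2+O(\eps)$. Error terms $O(\eps)$ in functions of
$\rho,h,K,\kappa$ are meant in every $C^m$ on bounded sets.

On an exact orbit $h=H$ and $K$ are constant, $(\arg A)'=K/\rho+G_K$, and
\begin{equation}\label{planar}
\rho'=2\chi,\qquad\chi'=p'(\rho),\qquad\chi^2=p(\rho),
\end{equation}
where
\[
p(\rho)=2\rho(h-G)-K^2=\tfrac12\rho^3-\rho^2+2h\rho-K^2+O(\eps).
\]
We consider $p$ on a large fixed interval. If it has zeros $\rho_1\le\rho_2\le\rho_3$, divided
differences give
\begin{equation}\label{factor}
p=\mathsf m(\rho)(\rho-\rho_1)(\rho-\rho_2)(\rho-\rho_3),\qquad
\mathsf m=\tfrac12+O(\eps),\qquad\rho_3\ge\tfrac12 .
\end{equation}
We need three kinds of exact orbits.

\emph{Rolls.} These are $e^{i\kappa x}z_\kappa$, where $z_\kappa=\sqrt{\rho_\kappa}(1,i\omega)$,
$\omega^2=2G_\rho$ and $\kappa=\omega+G_K$. Denote their first integrals by $h_\kappa,K_\kappa$. The
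number $\rho_\kappa=1-\kappa^2+O(\eps)$ is a multiple zero of $p$. With dots for $\kappa$-derivatives,
\begin{equation}\label{roll}
\tau(\kappa):=p''(\rho_\kappa)=1-3\kappa^2+O(\eps),\qquad
\dot h_\kappa=\kappa\dot K_\kappa,\qquad\dot K_\kappa\ge c\tau\ \text{ if }\tau>0 .
\end{equation}
The middle identity holds because $dH=\kappa\,dK$ on a roll. For $|\kappa|\le\frac14$ the last
inequality follows from $K_\kappa=\kappa-\kappa^3+O(\eps)$. For other $\kappa$, differentiate
$p'(\rho_\kappa)=0$ to get $\tau\dot\rho_\kappa+(2\kappa+O(\eps))\dot K_\kappa=0$.

\emph{Modulated orbits.} If $0\le\rho_1<\rho_2<\rho_3$, then $\rho$ oscillates in $[\rho_1,\rho_2]$ with
a period $T\ge c$, and $z(x+T)=e^{i\Theta}z(x)$. Both $T$ and $\Theta\in\R/2\pi\Z$ are smooth in $(h,K)$.

\emph{Defects.} If $\tau(\kappa)>0$, then $\rho_\kappa=\rho_2=\rho_3$ and
$\rho_\kappa-\rho_1=(1+O(\eps))\tau$. There is an orbit $\zeta_\kappa$ with $\rho(0)=\rho_1$ that is
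asymptotic to $e^{i(\kappa x\pm\Delta(\kappa)/2)}z_\kappa$ as $x\to\pm\infty$. The substitution
$\rho=\rho_\kappa-\tau\tilde\rho(\sqrt\tau x)$ gives
$\tilde\rho''=2\tilde\rho-(3+O(\eps))\tilde\rho^2$, with smooth dependence on $\kappa$. Hence, for
appreciable $\tau$, the difference between $\zeta_\kappa$ and its asymptotes is
$\lesssim e^{-\sqrt\tau|x|}$, and so is its $\kappa$-derivative. Moreover
\begin{equation}\label{Delta}
|\dot\Delta|\le C\tau^{-1/2}.
\end{equation}
For $|\kappa|\le\frac14$ this is smooth dependence on parameters. Otherwise $\rho_1\ge c$, and
$\Delta=\int_{\rho_1}^{\rho_\kappa}(K/\rho+G_K-\kappa)p^{-1/2}d\rho$ modulo $2\pi$. The first factor
vanishes at $\rho_\kappa$. The integral is therefore $\sqrt{\rho_\kappa-\rho_1}$ times a uniformly smooth
function of $\kappa$, which gives \eqref{Delta}.

\begin{lemma}\label{l:class}
Along a subsequence, an almost steady state is of one of the following types.

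\emph{(R)} Either $z\approx0$, or $z\approx e^{i\theta+i\kappa x}z_\kappa$ with $\kappa$ admissible and
$\rho_\kappa$ appreciable.

\emph{(M)} $z$ is negligibly close to a modulated orbit with $\rho_2-\rho_1$ and $\rho_3-\rho_2$
appreciable. For some integer $\nu\ge1$,
\begin{equation}\label{closeM}
\nu T\approx\ell,\qquad\nu\Theta+k_0L\approx0\pmod{2\pi}.
\end{equation}

\emph{(D)} There are $\kappa$ with $\tau(\kappa)>0$ appreciable, and points $x_1,\dots,x_\nu$ on the
ring, $\nu\ge1$, such that $z\approx e^{i\theta_j}\zeta_\kappa(x-x_j)$ wherever $x_j$ is the nearest of
these points. The gaps satisfy $e^{-\sqrt\tau(x_{j+1}-x_j)}\approx0$, where $x_{\nu+1}=x_1+\ell$, and
\begin{equation}\label{closeD}
\kappa\ell+\nu\Delta(\kappa)+k_0L\approx0\pmod{2\pi},\qquad
\ell_*:=\ell+\nu\dot\Delta(\kappa)\ge\ell/2 .
\end{equation}
\end{lemma}

\begin{proof}
Up to negligible errors, $h$ and $K$ are constant and \eqref{planar} holds. Let $\rho_\pm$ be the extreme
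values of $\rho$. If $\rho_+\approx\rho_-$, interpolation gives $\chi\approx0$ and
$w-2\rho G_\rho\approx\chi'\approx0$. Then either $z\approx0$, or $\rho$ is appreciable and
$B\approx i\omega A$ with $\omega^2\approx2G_\rho$. In the second case $z'\approx\kappa R$, and the
boundary condition gives (R).

Suppose $\rho_+-\rho_-$ is appreciable. Since $p(\rho_\pm)\approx0$, we have
$p\approx(\rho-\rho_-)(\rho_+-\rho)q(\rho)$ with $q'=-\frac12+O(\eps)$. At the maximum $\rho''\le0$, so
$q(\rho_+)\ge-\oi$. If $q(\rho_+)$ is appreciable, $p$ has three appreciably separated zeros. If
$q(\rho_+)\approx0$, then $\chi\approx\chi'\approx0$ at the maximum. As above, $z$ is there negligibly
close to a roll. Thus $(h,K)\approx(h_\kappa,K_\kappa)$, with $\tau(\kappa)$ comparable to
$\rho_+-\rho_-$.

On any arc of the curve $\chi^2=p(\rho)$ where $|\chi|+|p'(\rho)|$ is appreciable, $(\rho,\chi)$ is
negligibly close to the curve, and the exact time parameter along the curve has derivative $1+\oi$. In
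the first case this applies to the whole closed orbit. In the second it applies, for every $m$, to the
part of the homoclinic loop with $\rho_\kappa-\rho\ge\eps^m$. So $(\rho,\chi)$ follows a chain of loops,
with the stated gaps.

The invariants $(\rho,\chi,w,K)$ determine $z$ up to rotation, and their differential is bounded below by
$c|z|$ on $R^\perp$. On the orbits in question $|z|$ is appreciable. The approximation therefore lifts to
$z$, with a phase whose derivative is negligible. The boundary condition gives \eqref{closeM} and the
first part of \eqref{closeD}. Finally $\ell\sqrt\tau/\nu\to\infty$, so \eqref{Delta} gives
$\ell_*\ge\ell/2$.
\end{proof}

\subsection{The period map}
At a minimum of $\rho$ on a modulated orbit or a defect, rotate so that $z=(\alpha,i\beta)$ with
$\alpha,\beta$ real. Put
\[
\mathbf l=(\alpha,-\beta-\alpha G_K).
\]
At this point $\mathbf l_1X+\mathbf l_2R$ has zero $A$-component. Also $|\mathbf l|\ge c|z|$.

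\begin{lemma}\label{l:twist}
For small $\eps$ and every modulated orbit, the matrix $\cM=\partial(T,-\Theta)/\partial(h,K)$ is
symmetric, with one eigenvalue $\ge c$ and one $\le-c$. In case (M), $\cM$ and its derivatives are
moderate, and $\mathbf l\cdot\cM^{-1}\mathbf l$ is negative and appreciable.
\end{lemma}

\begin{proof}
For $K\ne0$, the function $\int_{\rho_1}^{\rho_2}\sqrt p\,d\rho/\rho$ has gradient $(T,-\Theta)$. Fix a
direction $\mathbf e=(h_1,K_1)$, let $a(\rho)=h_1-G_KK_1$, and define $\Gamma$ by
\begin{equation}\label{Gamma}
\rho\,\Gamma(\rho)=(\rho a-KK_1)^2+(1+\rho G_{KK})K_1^2\,p .
\end{equation}
Equivalently, $\Gamma=\rho a^2-2KaK_1+(2h-2G+pG_{KK})K_1^2$. Thus $\Gamma$ is smooth and
$\Gamma''=K_1^2+O(\eps|\mathbf e|^2)$. By \eqref{Gamma}, $\Gamma\ge0$ on $[\rho_1,\rho_2]$ and to the
right of $\rho_3$. Also $\Gamma(\rho_1)=(\mathbf l\cdot\mathbf e)^2$.

Differentiating twice gives $\mathbf e\cdot\cM\mathbf e=-\int_{\rho_1}^{\rho_2}\Gamma p^{-3/2}d\rho$.
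The integral is a finite part, defined by analytic continuation in the exponent of $p$. The finite part
integral of an affine function against $((\rho-\rho_1)(\rho_2-\rho))^{-3/2}$ is zero. Subtracting an
affine interpolant, we obtain
\begin{equation}\label{convex}
\mathbf e\cdot\cM\mathbf e=\int_{\rho_1}^{\rho_2}
\frac{\phi[\rho_1,\rho,\rho_2]\,d\rho}{\sqrt{(\rho-\rho_1)(\rho_2-\rho)}},\qquad
\phi=\Gamma Z,\quad Z=\big(\mathsf m(\rho)(\rho_3-\rho)\big)^{-3/2}.
\end{equation}
The brackets denote the second divided difference. By continuity, \eqref{convex} also holds for $K=0$.
Its right side is $\pi/2$ times an average of $\phi''$. On $[\rho_1,\rho_2]$ we have $Z\ge c$, $Z'\ge cZ$
and $Z''>0$.

First take a unit vector $\mathbf e\perp\mathbf l$. Then $\Gamma(\rho_1)=0$, and hence
$\Gamma'(\rho_1)\ge0$. If $|K_1|$ is below a small fixed constant, then $\Gamma'\ge\frac12$ and
$\Gamma''\ge-C\eps$. Otherwise $\Gamma''\ge c$, and so $\Gamma'\ge0$ on $[\rho_1,\rho_2]$. In both cases
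$\phi''=\Gamma''Z+2\Gamma'Z'+\Gamma Z''\ge c$.

Next take $K_1=1$ and choose $h_1$ so that $\rho_3a(\rho_3)=K$. This $\mathbf e$ is bounded,
$\Gamma(\rho_3)=0$, and $\Gamma'(\rho_3)\ge0$. With $s=\rho_3-\rho$, Taylor's formula gives
\[
\phi=-c_1s^{-1/2}+(\sqrt2+O(\eps))s^{1/2},\qquad c_1\ge0,
\]
where the $O(\eps)$ is in $C^2$. Hence $\phi''\le-c$.

This proves the eigenvalue bounds. Moderateness follows from \eqref{convex}. Finally
$\mathbf l\cdot\cM^{-1}\mathbf l=(\mathbf l^\perp\cdot\cM\mathbf l^\perp)/\det\cM$, which has a positive
numerator and a negative denominator.
\end{proof}

\subsection{The second variation of the action}
Along an almost steady state, let $\xi=(a,b)$ satisfy the boundary condition in \eqref{scaled}, and set
\[
\cD\xi=\xi'-X_z(z)\xi,\qquad
\cQ(\xi)=-\int\Omega(\xi,\cD\xi)=\int\big(2\langle b,a'\rangle-H_{zz}(\xi,\xi)\big).
\]
Since $H_{BB}=\mathrm{Id}+O(\eps)$, we can define $\cQ_*(a)=\max_b\cQ(a,b)$. This is a Sturm--Liouville
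form on $H^1$ with leading coefficient $\mathrm{Id}+O(\eps)$ and bounded lower order coefficients. The
maximum is attained when the $A$-component of $\cD\xi$ vanishes.

A \emph{Jacobi field} is a solution of $\cD\xi=0$. Along an exact orbit, $X$ and $R$ are Jacobi fields,
and $dH(\xi),dK(\xi)$ are constant for every Jacobi field. Suppose $\xi$ is a Jacobi field except for
jumps $s_jX+t_jR$ with zero $A$-component. Then $a\in H^1$, and integration by parts gives
\begin{equation}\label{jump}
\cQ_*(a)=\sum_j\big(s_j\,dH(\xi)+t_j\,dK(\xi)\big).
\end{equation}
For almost steady states we use these statements with negligible errors.

In case (M) the solution operator of $\cD$ is moderate over the whole ring. Indeed, $X$ and $R$ are
appreciably independent and span the common kernel of $dH$ and $dK$. Use as coordinates
$dH(\xi),dK(\xi)$ and the components along $X,R$. The linearized system is then strictly triangular,
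with moderate coefficients.

\begin{lemma}\label{l:neg}
Unless $z$ is negligibly close to a roll satisfying \eqref{band}, the lowest eigenvalue of $\cQ_*$ is
negative and appreciable.
\end{lemma}

\begin{proof}
\emph{Case (M).} Choose a Jacobi field $\eta$ with $(dH(\eta),dK(\eta))=\cM^{-1}\mathbf l$. Restrict it
to one period, from minimum to minimum, and repeat it $\nu$ times using the rotation $e^{i\Theta}$.
Differentiation of $z(x+T)=e^{i\Theta}z(x)$ shows that each jump is
$dT(\eta)X-d\Theta(\eta)R=\mathbf l_1X+\mathbf l_2R$. By \eqref{jump},
$\cQ_*(a)\approx\nu\,\mathbf l\cdot\cM^{-1}\mathbf l$. The test function is moderate, so Lemma
\ref{l:twist} applies.

\emph{Case (D).} Join the fields $\partial_\kappa\zeta_\kappa$ along the chain, adding multiples of $R$
so that they match between defects. This gives a moderate field $\eta$ on $\R$ with
\begin{equation}\label{eta}
\cD\eta\approx0,\qquad(dH(\eta),dK(\eta))\approx\dot K_\kappa(\kappa,1),\qquad
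e^{ik_0L}\eta(x+\ell)\approx\eta(x)+\ell_*R .
\end{equation}
Its restriction to $[x_1,x_1+\ell]$, regarded as a field on the ring, has jump $-\ell_*R$ at $x_1$.

The field $X-\kappa R$ is negligible near the midpoints between defects. Add $s(X-\kappa R)$ between $x_1$
and the next midpoint, cutting off there. The jump becomes $s(X-\kappa R)-\ell_*R$. Its $A$-component is
$-i(s\,\mathbf l\cdot\mathbf e+\ell_*\alpha)$, where $\mathbf e=(\kappa,1)$. For this direction,
\eqref{Gamma} shows that $\Gamma$ has a double zero at $\rho_\kappa$. Hence
$(\mathbf l\cdot\mathbf e)^2=\Gamma(\rho_1)\ge c\tau^2$, and a moderate $s$ makes the $A$-component
vanish. Now \eqref{jump}, \eqref{roll} and \eqref{closeD} give
\[
\cQ_*(a)\approx-\ell_*\dot K_\kappa\le-c\ell\tau .
\]

\emph{Case (R).} At $z=0$, the form $\cQ_*$ has symbol $\kappa^2-1+O(\eps)$ on $e^{i\kappa x}$. As
$\ell\ge4$, there is an admissible $|\kappa|\le\pi/4$, and the symbol is negative there.

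At a roll, $\cD=\partial_x-\mathsf J$ in the rotating frame, with $\mathsf J$ constant. The eigenvalues of
$\mathsf J$ are $0,0,\pm\sqrt{2\tau}$, by rotation invariance and \eqref{planar}. Therefore
\begin{equation}\label{det}
\det(i\sigma-\mathsf J)=\sigma^2(\sigma^2+2\tau(\kappa)).
\end{equation}
By the Schur complement formula, the Hermitian $2\times2$ symbol of $\cQ_*$ has the same determinant up to
a factor $1+O(\eps)$. If \eqref{band} fails and its constant $C$ is large, then
$\sigma^2+2\tau\le-\eps$ at $\sigma=2\pi/\ell$. This gives the required eigenvalue.
\end{proof}

The next lemma will provide a gap between the unstable and the nearly neutral directions.

\begin{lemma}\label{l:range}
Along a subsequence, every $\xi$ satisfying the boundary condition splits as $\xi_0+\xi_1$, with
\[
\|\cD\xi_0\|\le\oi\|\xi\|_{H^1},\qquad\|\xi_1\|\lesssim\|\cD\xi\|+\oi\|\xi\| .
\]
Consequently $|\cQ(\xi)|\lesssim\|\cD\xi\|^2+\oi\|\xi\|^2$. At a roll with $|\kappa|\le0.9$ for which
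$\min_{j\ge1}|(2\pi j/\ell)^2+2\tau(\kappa)|$ is appreciable, one can take $\xi_0\in\R R$.
\end{lemma}

\begin{proof}
Write $O_*$ for a quantity $\lesssim\|\cD\xi\|+\oi\|\xi\|$. The bound on $\cQ$ follows from the splitting
and the symmetry of $\int\Omega(\cdot,\cD\,\cdot)$.

\emph{Case (M).} We have $\xi=\eta+O_*$ for a Jacobi field $\eta$. The boundary condition gives
$\nu(dT(\eta)X-d\Theta(\eta)R)=O_*$. By Lemma \ref{l:twist}, $dH(\eta)$ and $dK(\eta)$ are $O_*$. Thus $\xi$
is a constant combination of $X$ and $R$, plus $O_*$.

\emph{Case (D).} The functions $dH(\xi)$ and $dK(\xi)$ are constant up to $O_*$. Evaluating at a midpoint
gives $dH(\xi)=\kappa\,dK(\xi)+O_*$. Cut the ring at a midpoint. Subtract from $\xi$ a multiple $s\eta$ of
the field \eqref{eta}, so that both functions become $O_*$. Denote by $(\rho^*,\chi^*)$ the resulting
variations of $(\rho,\chi)$. They are periodic up to $O_*$, since $R$ annihilates $\rho$ and $\chi$.

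Linearizing $\chi^2=p$ at $x_j$, where $\chi\approx0$ and $p'(\rho_1)$ is appreciable, gives
$\rho^*(x_j)=O_*$. For each $j$, subtract a multiple of $X-\kappa R$, cut off at the adjacent midpoints, so
that $\chi^*(x_j)=0$. These fields go into $\xi_0$. We now have
\[
(\rho^*)'=2\chi^*+O_*,\qquad(\chi^*)'=p''(\rho)\rho^*+O_*\qquad\text{in }L^2 .
\]
Since $|p''(\rho)|\le C\tau$, Gronwall's inequality in the variable $\sqrt\tau x$ gives
$(\rho^*,\chi^*)=O_*$ on the cores $|x-x_j|\le C/\sqrt\tau$. Between the cores $p''(\rho)\ge\tau/2$.
Integrating $(\rho^*\chi^*)'$ over each such interval gives the same bound there.

All four invariants now have variation $O_*$, so the remaining field is $\theta(x)R+O_*$. Inserting this
into the equation and integrating shows that $\theta$ is constant up to $O_*$. The mismatch at the cut is
$s\ell_*R$. Hence $s=O_*$ by \eqref{closeD}, which proves the splitting.

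\emph{Case (R).} Use Fourier series in the rotating frame. By \eqref{det}, all but three of the blocks
$i\sigma-\mathsf J$ have uniformly moderate inverses. At $z=0$ the same holds for all but two blocks, whose
determinants are $\pm((\kappa-G_K)^2-2G_\rho)$. Along a subsequence, each of the finitely many remaining
singular values is negligible or appreciable. Let $\xi_0$ be the component along the negligible ones. Under
the last hypothesis of the lemma, only $\sigma=0$ contributes. There $R$ is a null vector, and the other
singular values are bounded below, as they are at $\eps=0$.
\end{proof}

\section{Selection of periodic solutions}\label{s:sel}

We return to unscaled variables, except for $h,K,\rho$. This changes the estimates of Section
\ref{s:steady} only by powers of $\eps$.

\subsection{The Hessian of the Lyapunov functional}
At an almost steady state $u$, let $\cL=F'(u)$ and $\cB=\cE''(u)$, and write $\cB(v)=\cB(v,v)$.

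\begin{lemma}\label{l:hess}
Along a subsequence, the following hold for all smooth $v$.
\begin{enumerate}
\item[(i)] $c\|v\|_{H^2}^2-C\|v\|^2\le\cB(v)\le C\|v\|_{H^2}^2$.
\item[(ii)] $2\cB(v,\cL v)\le-c\|\cL v\|_{H^1}^2+\oi\|v\|^2$.
\item[(iii)] $-\cB(v)\lesssim\|\cL v\|^2+\oi\|v\|^2$.
\item[(iv)] If $\cQ_*$ has an appreciable negative eigenvalue, then $\cB(v_0)<-\eps^m\|v_0\|^2$ for some
$v_0$ and some fixed $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(\xi,\upsilon)=\Psi_U(U,\mu)(v,v_x)$. Since $F(u)$ and $z_x-X$ are negligible, \eqref{E} gives
\begin{equation}\label{B}
\cB(v)=\cQ(\xi)+2(\cL v,\Pi\cL v)_{L^2}+\oi\|v\|_{H^2}^2 .
\end{equation}
Linearizing \eqref{spatial} in the coordinates \eqref{nf}, and arguing as for \eqref{ybound}, gives
\begin{equation}\label{DL}
\|\cD\xi\|+\|\upsilon\|\le C\|\cL v\|+\oi\|v\| .
\end{equation}
Now (i) follows from $|\cQ(\xi)|\le C\|v\|_{H^1}\|v\|_{H^2}$ and the form of $\Pi$ at large $|k|$.
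Assertion (iii) follows from $\Pi\ge0$, \eqref{DL} and Lemma \ref{l:range}.

For (ii), let $\Phi=\cE'F+c\|F\|_{H^1}^2$, with $c$ as in \eqref{lyap}. After integration by parts, $\Phi$ is
smooth on $H^3$ with moderate derivatives. By \eqref{lyap}, $\Phi\le\oi$ within distance $\eps$ of $u$, and
$\Phi(u)\approx0$. Expand $\Phi(u+\eps^mv)+\Phi(u-\eps^mv)$, with $\|v\|_{H^3}=1$ and $m$ arbitrary. This
gives $\Phi''(u)(v,v)\le\oi\|v\|_{H^3}^2$. Up to terms containing the negligible factors $F(u)$ or
$\cE'(u)$, the left side is $2\cB(v,\cL v)+2c\|\cL v\|_{H^1}^2$. Since
$\|v\|_{H^3}\le C(\|\cL v\|_{H^1}+\|v\|)$, (ii) follows.

For (iv), let $a$ be the lowest eigenfunction of $\cQ_*$, with $\|a\|=1$ and eigenvalue $-\lambda_*$. In
unscaled variables $\lambda_*\le C\eps^2$, and $\lambda_*$ is appreciable. With the maximizing $b$, the
field $\xi_*=(a,b)$ satisfies $\cD\xi_*=(0,\lambda_*a)$ and $\|\xi_*\|_{H^1}\le C$. Put
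$V=(v_0,v_1)=\Psi_U^{-1}(\xi_*,0)$. Then
\[
V'=\cF_U(U,\mu)V+(e_1,e_2),\qquad\|(e_1,e_2)\|_{H^1}\le C\lambda_* .
\]
Hence $v_0'=v_1+e_1$, and $\cL v_0=D(e_2+e_1')$ is $O(\lambda_*)$ in $L^2$. The field $\xi$ associated with
$v_0$ is $\xi_*+O(\lambda_*)$ in $H^1$. As $\cD\xi_*=O(\lambda_*)$, \eqref{B} yields
$\cB(v_0)=-\lambda_*+O(\lambda_*^2)$. Also $\|v_0\|\le C$.
\end{proof}

\subsection{Every solution becomes almost steady}
Inequality \eqref{lyap} allows $\cE$ to increase slowly along almost steady states. We show that such
increases cannot accumulate. Let $\mathbf c(u)=(h,K,\cE(u))$, with $h$ and $K$ evaluated at $x=0$.

\begin{lemma}\label{l:values}
Let $\cN\subset\cA$ satisfy $\sup_\cN\|F\|\approx0$. For every $M$, once $\eps$ is small, $\mathbf c(\cN)$
can be covered by sets whose diameters add up to at most $\eps^M$.
\end{lemma}

\begin{proof}
Along an orbit, the scaled action density is $h-2G+KG_K$. Up to a negligible error, $\cE$ is therefore
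determined by $(\nu,h,K)$ in case (M), and by $(\nu,\kappa)$ in case (D). The dependence is smooth, with
moderate derivatives. In both cases $\nu\le C\ell$.

There are $O(\ell)$ admissible rolls. For fixed $\nu$, \eqref{Delta} shows that $\kappa\ell+\nu\Delta(\kappa)$
has derivative in $[\ell/2,2\ell]$ on the interval where $\sqrt\tau\ge C\nu/\ell$. So the congruence in
\eqref{closeD} has $O(\ell)$ exact solutions there, and in case (D) the number $\kappa$ is negligibly close to
one of them. Thus there is a set $\mathcal C$ of $O(\ell^2)$ points such that $\mathbf c(u)$ is negligibly
close to $\mathcal C$ in cases (R) and (D).

Let $\varrho(u)=|p'(\rho_+)|$, where $\rho_+=\max\rho$. This is appreciable in case (M) and negligible in the
other cases. There is an $m$ such that, for small $\eps$, each $u\in\cN$ with $\varrho(u)\le\eps^m$ has
$\mathbf c(u)$ within $\eps^{M+2N}$ of $\mathcal C$. Otherwise a diagonal choice would contradict the
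preceding paragraph. These balls have total diameter $O(\eps^{M+2})$.

The remaining $u$ are uniformly of type (M). Suppose two of them have the same $\nu$, and values of $(h,K)$
within $\eps^{m'}$, where $m'$ is large in terms of $m$. Then \eqref{closeM} shows that their values of
$(T,\Theta)$ differ negligibly. By Lemma \ref{l:twist} and Taylor's formula, so do their values of $(h,K)$,
and hence of $\mathbf c$. These states therefore contribute a moderate number of sets of negligible diameter.
\end{proof}

\begin{proposition}\label{p:settle}
There is a negligible $\eps_*>0$ such that every solution with $\|u(0)\|_{L^\infty}<\delta$ satisfies
$\|F(u(t))\|\le\eps_*$ for all large $t$. On its $\omega$-limit set, $(h,K)$ has negligible oscillation.
\end{proposition}

\begin{proof}
Let $\cN=\{u\in\cA:\cE'(u)F(u)\ge0\}$. By \eqref{lyap}, Lemma \ref{l:values} applies to $\cN$. Each number
strictly between $\liminf\cE(u(t))$ and $\limsup\cE(u(t))$ is attained at arbitrarily late times with
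nonnegative derivative, and so lies in $\cE(\cN)$. The two limits thus differ negligibly, uniformly in the
solution. By \eqref{lyap}, $\limsup_{t\to\infty}\int_t^{t+1}\|F\|^2$ is negligible. Since $F_t=F'(u)F$,
Gronwall's inequality bounds $\|F(u(t+1))\|^2$ by a constant times this integral. This proves the first
assertion. The $\omega$-limit set is connected, so the second follows from Lemma \ref{l:values}.
\end{proof}

\subsection{Escape from unstable states}
For an integer $t_0\ge1$, let $\cZ_{t_0}$ be the set of data in the $\delta$-ball for which $u(t)\in\cA$ and
$\|F(u(t))\|\le\eps_*$ for all $t\ge t_0$. These sets cover the ball.

Call $u_0\in\cZ_{t_0}$ a \emph{cone point} if there is a nonempty open cone $\mathcal K=-\mathcal K$ such
that $u_0+\mathcal K$ does not meet $\cZ_{t_0}$ near $u_0$. The cone points form a thin set. To see this,
choose the cone from a countable family, choose the radius of the neighborhood rational, and cut into pieces
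of small diameter. In each of the resulting countably many sets, no two points differ by an element of the
cone. Such a set lies in a Lipschitz graph.

\begin{proposition}\label{p:cone}
Let $u(0)\in\cZ_{t_0}$. Suppose that (i)--(iii) and the conclusion of (iv) in Lemma \ref{l:hess} hold at
$u(t)$, uniformly for $t\ge t_0$. Then, for small $\eps$, $u(0)$ is a cone point.
\end{proposition}

\begin{proof}
Let $m$ serve as the exponent in both (iii) and (iv). Put $\eta=\eps^{m+1}$ and
\[
W_t(v)=\cE''(u(t))(v,v)+\eta\|v\|^2 .
\]
The cone $\{W_{t_0}<0\}$ is nonempty and open in $H^2$. If $W_t(v)\le0$, then (i) and (iii) give
\begin{equation}\label{incone}
\|v\|_{H^2}\le C\|v\|,\qquad|W_t(v)|\le C\|v\|^2,\qquad\|\cL v\|^2\ge\tfrac12\eta\eps^m\|v\|^2 .
\end{equation}
In particular $\eta\|v\|\|\cL v\|\le C\eps^{1/2}\|\cL v\|^2$.

Let $\tilde u$ be another solution starting in $\cZ_{t_0}$, and put $v=\tilde u-u$. Suppose that
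$W_{t_0}(v(t_0))<0$ and $\|v(t_0)\|<\eps^{m'}$, where $m'$ is large. We have
$v_t=\cL v+O(\|v\|_{H^2}^2)$ in $H^2$, and the time derivative of $\cE''(u(t))$ is negligible. As long as
$W_t(v)\le0$ and $\|v\|\le\eps^{m'}$, (ii) and \eqref{incone} give
\begin{align*}
\tfrac d{dt}W_t(v)&\le-c\|\cL v\|^2+2\eta\|v\|\|\cL v\|+(\oi+C\|v\|)\|v\|^2\\
&\le-c'\eta\eps^m\|v\|^2\le c''\eta\eps^mW_t(v).
\end{align*}
So $W_t(v)$ stays negative and grows exponentially in size until $\|v\|=\eps^{m'}$. At that time
$\|F(\tilde u)-F(u)\|\ge\|\cL v\|-C\|v\|^2$ is appreciable. This contradicts the bound $2\eps_*$. Hence no
such $\tilde u$ exists.

The time-$t_0$ map is differentiable from $C(\R/L\Z)$ to $H^2$. Its derivative has dense range, by backward
uniqueness for the adjoint linear parabolic system \cite[Ch.~7]{H}. Some direction is therefore mapped into
$\{W_{t_0}<0\}$. A narrow double cone about this direction has the required property.
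\end{proof}

\subsection{Proof of Theorem \ref{t:sel}}
Call $L$ exceptional if $|(2\pi j/\ell)^2+2\tau(\kappa)|\le\eps^{4N}$ for some $j\ge1$ and some admissible
$|\kappa|\le0.9$. Write $(k_0+\eps\kappa)L=2\pi j'$. There are $O(\eps^{-2N})$ relevant pairs $(j,j')$. For
each of them, $2\pi j/\ell=(j/j')(k_0/\eps+\kappa)$. Where the inequality holds, this number is bounded and
$|\kappa|\ge\frac12$. The $\kappa$-derivative of $(2\pi j/\ell)^2+2\tau$ is then $-12\kappa+O(\eps)$. So $\kappa$
is confined to a set of measure $O(\eps^{4N})$. Since $|dL/d\kappa|\le C\eps L$, the exceptional lengths have
measure $O(\eps^{N+1})$.

We claim that, for small $\eps$, every solution either has the behavior asserted in the theorem or starts at
a cone point of some $\cZ_{t_0}$. If not, choose an offending solution for each term of a subsequence.

By Proposition \ref{p:settle}, $(h,K)$ is constant on the $\omega$-limit set up to a negligible error. To
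the same accuracy, these numbers determine the zeros of $p$. They therefore determine the modulated orbit in
case (M), and the roll or zero state in cases (R) and (D). The last two cases cannot both occur on a connected
set, since the oscillation of $\rho$ is $\approx0$ in one and $\approx\rho_\kappa-\rho_1$ in the other. Along a
further subsequence, one case of Lemma \ref{l:class} thus holds throughout the limit set. It also holds at
$u(t)$ for $t\ge t_0$, with $t_0$ large. The exponents in Lemmas \ref{l:neg}, \ref{l:range} and \ref{l:hess}
depend only on $N$ and on the appreciable quantities attached to this orbit or roll. They are therefore
uniform in $t\ge t_0$.

If Lemma \ref{l:neg} gives a negative eigenvalue, Proposition \ref{p:cone} shows that $u(0)$ is a cone point.
Otherwise $z$ is negligibly close to a roll satisfying \eqref{band}. Since $\ell\ge4$, this roll has
$|\kappa|\le0.9$. The exact pattern $\bar u_\kappa$ is an almost steady state. Its period is $O(\eps)$ in scaled
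units, so it is of type (R), with the same $\kappa$. For a roll, rotation is equivalent to translation. As
$y\approx0$ for both states, $u(t)$ is negligibly close to the translates of $\bar u_\kappa$ for $t\ge t_0$.
This is the behavior asserted in (a).

Now let $L$ be nonexceptional, and take $\cB,\cL$ at $\bar u=\bar u_\kappa$. If $\cB$ has an appreciable
negative eigenvalue, Proposition \ref{p:cone} applies again. Otherwise, along a subsequence,
$\cB(v)\ge-\oi\|v\|^2$. Let $v^\perp$ be the part of $v$ orthogonal to $\bar u_x$. We have $\cL\bar u_x=0$, and
$\bar u_x$ corresponds to $\xi\approx(k_0+\eps\kappa)R$. The last part of Lemma \ref{l:range} and \eqref{DL}
give
\begin{equation}\label{perp}
\|v^\perp\|_{H^2}\lesssim\|\cL v\| .
\end{equation}
Let $v\perp\bar u_x$ and $v(t)=e^{t\cL}v$. Integrating Lemma \ref{l:hess}(ii), and using \eqref{perp} together
with $v=v(t)-\int_0^t\cL v(t')\,dt'$, we get
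\[
\|v\|^2\lesssim\int_0^1\|\cL v(t)\|^2dt\le C\cB(v)+\oi\|v\|^2 .
\]
With Lemma \ref{l:hess}(i), this shows that $\|v\|_{H^2}^2\lesssim\cB(v)$ on $\bar u_x^\perp$.

By translation invariance, $\cB(\bar u_x,\cdot)$ is negligible. Hence (ii) and \eqref{perp} show that
$\cB(v(t)^\perp)$ decays exponentially at an appreciable rate. Thus $e^{t\cL}$ decays on $H^2/\R\bar u_x$ at an
appreciable rate, with a moderate constant. In particular $\bar u$ is linearly stable. The nonlinear remainder is
$O(\|v\|_{H^2}^2)$, so the standard proof of orbital stability with asymptotic phase \cite[\S5.1]{H} gives a
basin of appreciable radius. This basin contains $u(t_0)$. The solution therefore converges exponentially to a
translate of $\bar u$, as asserted in (b).

This proves the claim. The cone points form a thin set, which gives (a) and the first part of (b). Finally, the
union of the basins of the linearly stable patterns is open. Its complement in the ball is thin, so the union is
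dense by Baire's theorem. \qed

\end{document}
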